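\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\def\sym{\operatorname{\mathsf{Sym}}}
\def\Qsym{\operatorname{\mathsf{QSym}}}
\def\Nsym{\operatorname{\mathsf{NSym}}}
\def\tail{\operatorname{tail}}
\def\comp{\operatorname{comp}}
\def\sgn{\operatorname{sgn}}
\def\rk{\operatorname{rk}}
\def\bg{\operatorname{big}}
\def\Id{\mathrm{Id}}
\def\fS{{\mathfrak S}}
\def\ZZ{\mathbb{Z}}
\def\BB{\mathbb{B}}
\def\B{{\bf B}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cF{\mathcal{F}}

\begin{document}

\title[Littlewood--Richardson rules for immaculate functions]{Littlewood--Richardson rules for immaculate and dual immaculate functions}
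\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron, S\'anchez-Ortega and Zabrocki proved a signed, cancellation-free Pieri rule for the dual immaculate basis, and an equivalent left Pieri rule for the immaculate basis. We extend their signed expansion to the product of a dual immaculate function with an arbitrary Schur function or dual immaculate function. We then determine when a cancellation-free rule exists. Assuming the nondeterministic exponential time hypothesis, the products $s_\lambda\fS^*_\gamma$ with $\lambda$ in a given family have such a rule if and only if the family has bounded Durfee rank. The same dichotomy holds for $\fS^*_\beta\fS^*_\gamma$ and for $\fS_\beta\fS_\alpha$, with the rank replaced by the number of parts of $\beta$ larger than one and by the length of $\beta$, respectively. None of the three products has a cancellation-free rule for all indices unless $\mathsf{NP}=\mathsf{PP}$.
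\end{abstract}

\maketitle

\section{Introduction}

The algebra $\Qsym$ of quasi-symmetric functions \cite{Ges} contains the algebra $\sym$ of symmetric functions, and its graded dual $\Nsym$ \cite{GKLLRT} projects onto $\sym$. Several bases of these two algebras have been proposed as analogues of the Schur basis. For each of them one would like analogues of the Pieri and Littlewood--Richardson rules.

We consider the {\it immaculate basis} $\{\fS_\alpha\}$ of $\Nsym$ and the {\it dual immaculate basis} $\{\fS^*_\alpha\}$ of $\Qsym$, due to Berg, Bergeron, Saliola, Serrano and Zabrocki \cite{BBSSZ}. The product $\fS_\beta\fS_\alpha$ has a positive rule when $\alpha$ is a partition \cite[Theorem 7.3]{BBSSZ2}, but in general both bases have structure constants of both signs. Bergeron, S\'anchez-Ortega and Zabrocki \cite[Theorem 4.4]{BSZ} found cancellation-free formulas for $h_s\fS^*_\gamma$ and $H_s\fS_\alpha$, that is, for the products whose first factor has one row. Li \cite{Li} gave a second proof, and Niese, Sundaram, van Willigenburg and Wang \cite{NSWW} extended this Pieri rule to skew dual immaculate functions.

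Less is known for larger first factors. The product $\fS_\beta\fS_\alpha$ is an alternating sum over tableaux \cite{BBSSZ2}, and Li \cite[Section 2.5]{Li} points out that no cancellation-free formula is known for it. Pak and Robichaux \cite{PR} showed by M\"obius inversion that the structure constants of the dual immaculate basis have a signed combinatorial interpretation.

This paper treats arbitrary first factors. Our first result is an explicit rule, stated in full in Theorem~\ref{thm:rule}. Its terms are walks on partitions whose steps are defined by interlacing conditions.

\begin{Theorem}\label{thm:A}
For a partition $\lambda$ and compositions $\alpha$ and $\beta$,
\[
(s_\lambda\fS^*_\beta)^\perp\,\fS_\alpha=\sum_{\omega}\sgn(\omega)\,\fS_{\comp(\omega)},
\]
where the sum is over the walks $\omega$ of type $(\lambda,\beta,\alpha)$.
\end{Theorem}

When $\lambda$ has one row and $\beta$ is empty, this is the expansion from which the Pieri rule is obtained in \cite{BSZ} by cancelling terms in pairs. Our main result says for which first factors the cancellation can be removed, from this formula or from any other. We use the word {\it rule} in the broad sense of Definition~\ref{def:rule}: a signed count of objects that can be recognized in polynomial time. Let $\rk(\lambda)$ be the side of the Durfee square of $\lambda$, and let $\bg(\beta)$ be the number of parts of $\beta$ larger than $1$.

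\begin{Theorem}\label{thm:B}
Consider one of the following families of products, together with its statistic. The index of the first factor ranges over a set $\cF$, and the second factor is arbitrary.
\begin{center}
\begin{tabular}{llll}
{\rm(a)} & $s_\lambda\,\fS^*_\gamma$, & in the dual immaculate basis, & with statistic $\rk(\lambda)$;\\
{\rm(b)} & $\fS^*_\beta\,\fS^*_\gamma$, & in the dual immaculate basis, & with statistic $\bg(\beta)$;\\
{\rm(c)} & $\fS_\beta\,\fS_\alpha$, & in the immaculate basis, & with statistic $\ell(\beta)$.
\end{tabular}
\end{center}
\begin{itemize}\itemsep=1mm
\item[\rm(i)] If the statistic is bounded on $\cF$, then the coefficients are computable in polynomial time and have a cancellation-free rule.
\item[\rm(ii)] If it is unbounded on $\cF$, then they have no cancellation-free rule, unless the nondeterministic exponential time hypothesis is false.
\item[\rm(iii)] Suppose that a member of $\cF$ with statistic at least $r$ can be found in time polynomial in $r$, as is the case when $\cF$ contains all indices. Then deciding whether a coefficient is positive is $\mathsf{PP}$-complete, and deciding whether it is zero is $\mathsf{C_{=}P}$-complete. There is no cancellation-free rule unless $\mathsf{NP}=\mathsf{PP}$, and the absolute values of the coefficients are not in $\#\mathsf{P}$ unless the polynomial hierarchy collapses to its second level.
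\end{itemize}
\end{Theorem}

For example, the products $s_\lambda\fS^*_\gamma$ have a cancellation-free rule when $\lambda$ ranges over columns or hooks, and (iii) applies when $\lambda$ ranges over squares or staircases. In $\Nsym$, part (iii) already applies to left multiplication by the columns $\fS_{1^k}$. Thus the problem raised in \cite{Li} has a negative answer unless $\mathsf{NP}=\mathsf{PP}$. Some hypothesis is needed in (ii) and (iii), because every signed rule could be made cancellation-free if all functions in $\#\mathsf P$ were computable in polynomial time. In (i) the cancellation is carried out by an algorithm, and we do not claim a closed formula.

The negative statements come from an unconditional identity, Theorem~\ref{thm:key}. Given a Boolean formula $\Phi$ with $\#\Phi$ satisfying assignments, and integers $c$, $j$, $r$, we construct compositions $\alpha$ and $\gamma$ of controlled size such that
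\[
(\fS^*_\gamma)^\perp\,\fS_\alpha=K\,(\#\Phi-c)\,H_1^j\,\fS_{[r^r]},\qquad K>0 .
\]
The idea is that a step of a walk moves the length of the first row away from a threshold, which we are free to choose. If we follow only a few consecutive lengths, the steps act as small matrices, and these matrices suffice to evaluate arithmetic formulas by the method of Ben-Or and Cleve \cite{BC}. The use of counting classes to exclude a combinatorial rule follows the work of Ikenmeyer, Pak and Panova \cite{IPP} on characters of the symmetric group. The form of the dichotomy is modelled on Curticapean's theorem on immanants \cite{Cur}.

Section~\ref{sec:prelim} fixes notation and recalls the results that we use. Section~\ref{sec:problems} reduces the three products to one family of operators. Theorem~\ref{thm:A} and Theorem~\ref{thm:B}(i) are proved in Section~\ref{sec:rule}, and the rest of Theorem~\ref{thm:B} in Section~\ref{sec:dichotomy}.

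\section{Preliminaries}\label{sec:prelim}

\subsection{Compositions and partitions}

A {\it composition} is a tuple $\alpha=[\alpha_1,\ldots,\alpha_m]$ of positive integers, with size $|\alpha|=\sum\alpha_i$ and length $\ell(\alpha)=m$. We put $\tail(\alpha)=[\alpha_2,\ldots,\alpha_m]$. Brackets also denote concatenation, and $[t^i]$ has $i$ parts equal to $t$. Deleting the zeros from a tuple $b$ of non-negative integers gives a composition $\comp(b)$.

A {\it partition} $\lambda$ is a weakly decreasing composition. We set $\lambda_0=\infty$ and $\lambda_j=0$ for $j>\ell(\lambda)$. The skew shape $\kappa/\lambda$ is a {\it horizontal strip} if $\lambda_j\le\kappa_j\le\lambda_{j-1}$ for all $j\ge1$. The numbers $\lambda_j-j+1$ decrease strictly, and for $a\in\ZZ$ and $q\ge1$ we define
\[
\rho_a(\lambda)=\#\{j\ge1:\lambda_j-j+1\ge a\},\qquad
\lambda^{(q)}=[\lambda_1+1,\ldots,\lambda_{q-1}+1,\lambda_{q+1},\lambda_{q+2},\ldots].
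\]
The {\it Durfee rank} is $\rk(\lambda)=\rho_1(\lambda)$. It satisfies $\rk(\lambda)\le\rho_0(\lambda)\le\rk(\lambda)+1$.

\subsection{Schur functions and creation operators}

We use the notation of \cite{Mac} for the symmetric functions $h_i$, $e_i$, $p_i$, $s_\lambda$ and the Hall scalar product, with $h_i=0$ for $i<0$. The adjoint of multiplication by $f$ is $f^\perp$. The Bernstein operator $\B_a=\sum_{i\ge0}(-1)^ih_{a+i}e_i^\perp$ satisfies $\B_as_\mu=s_{[a,\mu]}$ for every $a\in\ZZ$, where the right side is a Jacobi--Trudi determinant \cite[pp.~69--70]{Zel}. Sorting the rows of this determinant shows that the adjoint of $\B_a$ acts by
\begin{equation}\label{eq:straighten}
s_\lambda\longmapsto
\begin{cases}
(-1)^{q-1}s_{\lambda^{(q)}}&\text{if $a=\lambda_q-q+1$ for some $q\ge1$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Non-commutative symmetric and quasi-symmetric functions}

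The algebra $\Nsym$ is freely generated over $\mathbb Q$ by $H_1,H_2,\ldots$, with $H_0=1$ and $H_i=0$ for $i<0$. We view $\Qsym=\bigoplus_n\Qsym_n$ as an algebra of power series in an ordered alphabet $X$. The two are paired so that the products $H_\alpha$ are dual to the monomial quasi-symmetric functions. For $G\in\Qsym$, the operator $G^\perp$ on $\Nsym$ is adjoint to multiplication by $G$. For $Y,Y'\in\Nsym$ we have
\begin{equation}\label{eq:duality}
\langle Y'Y,G\rangle=\langle Y'\otimes Y,\,G(X',X)\rangle ,
\end{equation}
where the letters of $X'$ precede those of $X$. In particular, left multiplication by $H_j$ is adjoint to the operator $\partial_j$ defined by $G(z,X)=\sum_j z^j\,\partial_jG(X)$. On $\sym$ we have $\partial_j=h_j^\perp$.

\subsection{The immaculate and dual immaculate bases}

Following \cite{BBSSZ}, let $\BB_aY=\sum_{i\ge0}(-1)^iH_{a+i}\,e_i^\perp Y$ for $a\in\ZZ$, and let $\fS_\alpha=\BB_{\alpha_1}\cdots\BB_{\alpha_m}(1)$. The $\fS_\alpha$ indexed by compositions form a basis of $\Nsym$. The adjoint of $\BB_a$ is the operator
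\[
\BB_a^*=\sum_{i\ge0}(-1)^ie_i\,\partial_{a+i}
\]
on $\Qsym$, so $\langle\fS_\alpha,G\rangle$ is the constant term of $\BB^*_{\alpha_m}\cdots\BB^*_{\alpha_1}G$. On $\sym$ the operator $\BB_a^*$ is the adjoint of $\B_a$, and is given by \eqref{eq:straighten}. Hence $\langle\fS_\alpha,f\rangle=\langle s_\alpha,f\rangle$ for $f\in\sym$.

An {\it immaculate tableau} of shape $\alpha$ has $\alpha_i$ cells in row $i$, weakly increasing rows, and a strictly increasing first column. The element $\fS^*_\alpha$ of the dual basis is the generating function of the immaculate tableaux of shape $\alpha$; see \cite[Section 3.7]{BBSSZ} or \cite[Section 4]{Gri}.

\subsection{Cancellation-free rules}\label{sec:complexity}

Compositions and partitions are always written in unary, so polynomial time means polynomial in the number of cells.

\begin{Definition}\label{def:rule}
A {\it signed rule} for a family of integers $f(x)$ is an identity $f(x)=\sum_\omega\sgn(x,\omega)$, where $\omega$ ranges over the binary words of length at most a fixed polynomial in the size of $x$, and $\sgn(x,\omega)\in\{0,1,-1\}$ is computable in polynomial time. The rule is {\it cancellation-free} if there is no $x$ for which both $1$ and $-1$ occur.
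\end{Definition}

The classical Littlewood--Richardson rule and the Pieri rule of \cite{BSZ} are cancellation-free. A function $f$ computable in polynomial time also has a cancellation-free rule, with objects $1,\ldots,|f(x)|$. If $f$ has a cancellation-free rule, then a single word $\omega$ certifies that $f(x)>0$, or that $f(x)<0$.

The functions with a signed rule form the class $\mathsf{GapP}$, and those with a rule that avoids $-1$ form $\#\mathsf P$. The problems ``$f(x)>0$'' and ``$f(x)=0$'' with $f\in\mathsf{GapP}$ form the classes $\mathsf{PP}\supseteq\mathsf{NP}$ and $\mathsf{C_{=}P}$ \cite{FFK}. The {\it size} of a 3-CNF formula $\Phi$ is its number of variables plus its number of clauses, and $\#\Phi$ is its number of satisfying assignments. We need three standard facts.
\begin{itemize}\itemsep=1mm
\item[(C1)] For $\Phi$ of size $\sigma$ and $0\le c\le2^\sigma$ written in binary, the problems ``$\#\Phi>c$'' and ``$\#\Phi=c$'' are complete for $\mathsf{PP}$ and $\mathsf{C_{=}P}$ under many-one reductions. This is the parsimonious form of the Cook--Levin theorem.
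\item[(C2)] If ``$f(x)=0$'' is $\mathsf{C_{=}P}$-hard and $|f|\in\#\mathsf P$, then the polynomial hierarchy collapses to its second level \cite[Section 3.1]{IPP}.
\item[(C3)] For every $\varepsilon>0$ there is a constant $C$ such that a 3-CNF formula in $v$ variables can be written, in time $2^{\varepsilon v}v^{O(1)}$, as a disjunction of at most $2^{\varepsilon v}$ 3-CNF formulas of size at most $Cv$ \cite{IPZ}.
\end{itemize}
The {\it nondeterministic exponential time hypothesis} (see \cite{CGIMPS}) asserts that, for some $\varepsilon>0$, the unsatisfiable 3-CNF formulas in $v$ variables cannot be recognized in nondeterministic time $O(2^{\varepsilon v})$.

\section{The Littlewood--Richardson problems}\label{sec:problems}

The coefficients in cases (a) and (b) of Theorem~\ref{thm:B} have the form $\langle\fS_\alpha,G\,\fS^*_\gamma\rangle$ with $G\in\Qsym$. We first check that this is also true in case (c).

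Consider an immaculate tableau of shape $\delta$ in the alphabet $(X',X)$. The letters from $X'$ form an immaculate tableau of some shape $\beta$ in the first $k=\ell(\beta)$ rows. The rest of each of these rows is an arbitrary weakly increasing word in $X$, and the remaining rows form an arbitrary immaculate tableau in $X$. Hence
\begin{equation}\label{eq:split}
\fS^*_\delta(X',X)=\sum_{k=0}^{\ell(\delta)}\ \sum_{\ell(\beta)=k}\fS^*_\beta(X')\;\big(h_{\delta_1-\beta_1}\cdots h_{\delta_k-\beta_k}\,\fS^*_{[\delta_{k+1},\delta_{k+2},\ldots]}\big)(X).
\end{equation}
Together with \eqref{eq:duality} this proves the following lemma. It is \cite[Lemma 3.1]{BSZ} when $k=1$, and it contains the translation invariance of \cite[Theorem 4.1]{Li}.

\begin{Lemma}\label{lem:left}
Let $\beta$ be a composition of length $k$. Then
\[
\fS_\beta\,\fS_\alpha=\sum_{\nu,\gamma}\langle\fS_\alpha,\,h_{\nu_1}\cdots h_{\nu_k}\fS^*_\gamma\rangle\;\fS_{[\beta+\nu,\gamma]},
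\]
where $\nu$ ranges over $\ZZ_{\ge0}^k$ and $\gamma$ over compositions.
\end{Lemma}

For $a\in\ZZ$ and $b\ge0$ we define an operator $T_{a,b}$ of degree $b-a$ on $\Qsym$ by
\[
T_{a,0}\,G=\BB_a^*G,\qquad T_{a,b}\,G=\BB^*_{a-1}(h_{b-1}G)\quad\text{for }b\ge1 .
\]
Since $G\mapsto G(z,X)$ is multiplicative, we have
\begin{equation}\label{eq:leibniz}
T_{a,b}(GF)=\sum_{j\ge0}T_{a-j,b}(G)\,\partial_jF\qquad\text{for }G,F\in\Qsym .
\end{equation}

\begin{Lemma}\label{lem:transfer}
For $a\in\ZZ$, $b\ge0$, $G\in\Qsym$ and a non-empty composition $\gamma$,
\begin{equation}\label{eq:recursion}
T_{a,b}(G\,\fS^*_\gamma)=T_{a,b}(G)\,\fS^*_\gamma+T_{a-1,b}(h_{\gamma_1-1}G)\,\fS^*_{\tail(\gamma)} .
\end{equation}
Moreover, if $\alpha$ and $\gamma$ are any compositions, $m=\ell(\alpha)$ and $G\in\Qsym_{|\alpha|-|\gamma|}$, then
\begin{equation}\label{eq:transfer}
\langle\fS_\alpha,G\,\fS^*_\gamma\rangle=\sum_{b\in\ZZ_{\ge0}^m,\ \comp(b)=\gamma}T_{\alpha_m,b_m}\cdots T_{\alpha_1,b_1}\,G .
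\end{equation}
\end{Lemma}

\begin{proof}
Taking $X'$ to be one letter in \eqref{eq:split} gives $\partial_j\fS^*_\gamma=(\partial_{j-1}h_{\gamma_1-1})\,\fS^*_{\tail(\gamma)}$ for $j\ge1$. Substitute this in \eqref{eq:leibniz}, and use \eqref{eq:leibniz} again to collect the terms with $j\ge1$. This proves \eqref{eq:recursion}. For $b=0$ it reads
\[
\BB^*_a(G\,\fS^*_\gamma)=T_{a,0}(G)\,\fS^*_\gamma+T_{a,\gamma_1}(G)\,\fS^*_{\tail(\gamma)} .
\]
Apply this with $a=\alpha_1,\ldots,\alpha_m$ in turn, omitting the second term once $\gamma$ is exhausted. Only the terms in which $\gamma$ is exhausted have a constant term, and they give \eqref{eq:transfer}.
\end{proof}

\section{Proof of the Littlewood--Richardson rule for dual immaculate}\label{sec:rule}

We now compute $T_{a,b}$ in the Schur basis. Let $a\in\ZZ$, let $\lambda$ and $\mu$ be partitions, and put $q=\rho_a(\lambda)$. We call $\lambda\to\mu$ an {\it $a$-step} in the following two cases.
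\begin{itemize}\itemsep=1mm
\item[(S1)] $\lambda_j<\mu_j\le\lambda_{j-1}+1$ for $1\le j\le q$, and $\lambda_{j+1}\le\mu_j\le\lambda_j$ for $j>q$. The {\it sign} is $(-1)^q$.
\item[(S2)] $q\ge1$, $\lambda_q-q+1=a$ and $\mu=\lambda^{(q)}$. The {\it sign} is $(-1)^{q-1}$.
\end{itemize}
The {\it label} of the step is $a+|\mu|-|\lambda|$.

\begin{Proposition}\label{prop:step}
Steps of type {\rm(S1)} have positive label and steps of type {\rm(S2)} have label $0$. For all $b\ge0$,
\[
T_{a,b}\,s_\lambda=\sum_\mu\sgn(\lambda\to\mu)\,s_\mu ,
\]
where the sum is over the $a$-steps $\lambda\to\mu$ with label $b$.
\end{Proposition}

\begin{proof}
In (S2) we have $|\mu|=|\lambda|-a$, and these steps describe $T_{a,0}$ by \eqref{eq:straighten}.

For $b\ge1$ the Pieri rule gives $T_{a,b}s_\lambda=\sum_\kappa\BB^*_{a-1}s_\kappa$, where $\kappa/\lambda$ is a horizontal strip of size $b-1$. A term is non-zero only if $\kappa_i-i+1=a-1$ for some $i$. As $\lambda_i\le\kappa_i\le\lambda_{i-1}$, this implies $\lambda_i-i+1<a\le\lambda_{i-1}-(i-1)+1$, which means $i=q+1$. The term is then $(-1)^qs_\mu$ with $\mu=\kappa^{(q+1)}$, so that
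\[
\kappa=[\mu_1-1,\ldots,\mu_q-1,\;a+q-1,\;\mu_{q+1},\mu_{q+2},\ldots].
\]
By the definition of $q$ we have $\lambda_{q+1}\le a+q-1\le\lambda_q$. Therefore this sequence $\kappa$ gives a horizontal strip $\kappa/\lambda$ exactly when $\mu$ satisfies (S1). The size of the strip is one less than the label.
\end{proof}

Let $\alpha$ and $\beta$ be compositions and $m=\ell(\alpha)$. A {\it walk of type} $(\lambda,\beta,\alpha)$ consists of indices $1\le i_1<\cdots<i_{\ell(\beta)}\le m$ and partitions $\lambda=\lambda^0,\mu^1,\lambda^1,\ldots,\mu^m,\lambda^m=[\,]$ such that, for $1\le i\le m$:
\begin{itemize}\itemsep=1mm
\item[(W1)] if $i$ is none of the $i_j$, then $\mu^i=\lambda^{i-1}$ and $\mu^i\to\lambda^i$ is an $\alpha_i$-step;
\item[(W2)] if $i=i_j$, then $\mu^i/\lambda^{i-1}$ is a horizontal strip of size $\beta_j-1$ and $\mu^i\to\lambda^i$ is an $(\alpha_i-1)$-step.
\end{itemize}
For a walk $\omega$, let $\sgn(\omega)$ be the product of the signs of its $m$ steps, and let $\comp(\omega)$ be the sequence of their non-zero labels.

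\begin{Theorem}\label{thm:rule}
The coefficient of $\fS^*_\alpha$ in $s_\lambda\fS^*_\beta\fS^*_\gamma$, which is also the coefficient of $\fS_\gamma$ in $(s_\lambda\fS^*_\beta)^\perp\fS_\alpha$, is the sum of $\sgn(\omega)$ over the walks $\omega$ of type $(\lambda,\beta,\alpha)$ with $\comp(\omega)=\gamma$.
\end{Theorem}

\begin{proof}
Both numbers vanish unless $|\alpha|=|\lambda|+|\beta|+|\gamma|$. In that case take $G=s_\lambda\fS^*_\beta$ in \eqref{eq:transfer} and expand each operator by \eqref{eq:recursion}. At time $i$ we either apply $T_{\alpha_i,b_i}$ to the symmetric factor, or we remove the next part $\beta_j$ from the dual immaculate factor, multiply the symmetric factor by $h_{\beta_j-1}$, and apply $T_{\alpha_i-1,b_i}$ to it. By the Pieri rule and Proposition~\ref{prop:step}, these choices are (W1) and (W2). The result has degree $0$, so all parts of $\beta$ are used and the last partition is empty.
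\end{proof}

For $\lambda=[s]$ and $\beta=[\,]$ all the partitions have at most one row, and (S1) and (S2) become the conditions (Z3) of \cite{BSZ}. We recover \cite[Proposition 4.1]{BSZ}. The positivity statement of \cite[Corollary 4.6]{BSZ} extends to all $\lambda$.

\begin{Corollary}\label{cor:positive}
If $\alpha$ is a partition, then every walk of type $(\lambda,[\,],\alpha)$ has sign $1$. Thus $s_\lambda^\perp\fS_\alpha$ has non-negative coefficients in the immaculate basis.
\end{Corollary}

\begin{proof}
If step $i$ has sign $-1$, then $\lambda^i_1>\alpha_i$. An $a$-step from a partition whose first part exceeds $a$ increases that part. As $\alpha$ is weakly decreasing, the walk could never reach $[\,]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}{\rm(i)}]
For $r\ge0$ we have $\rho_0(\mu)\le r$ if and only if $\mu_{r+1}<r$. In that case an $a$-step from $\mu$ with $a\ge0$ has $q\le r$, so it does not increase part number $r+1$. Hence such steps do not increase $\rho_0$. Adding a horizontal strip increases $\rho_0$ by at most $1$, and the strip in (W2) is empty when $\beta_j=1$. So all partitions in a walk have rank at most $r_0=\rk(\lambda)+\bg(\beta)+1$.

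These partitions have size at most $|\lambda|+|\beta|+|\gamma|=|\alpha|$. Each is determined by its first $r_0$ rows and columns, so there are at most $(|\alpha|+1)^{2r_0}$ of them. We compute the signed number of initial segments of walks by induction on $i$, recording only $\lambda^i$ and the numbers of parts of $\beta$ and $\gamma$ used so far. This takes time $|\alpha|^{O(r_0)}$ and settles cases (a) and (b).

In case (c) we use Lemma~\ref{lem:left}. The product $h_{\nu_1}\cdots h_{\nu_k}$ involves only Schur functions with at most $k=\ell(\beta)$ rows. For bounded $k$ the Pieri rule computes its expansion in polynomial time, and case (a) applies to each term.
\end{proof}

\begin{Example}
There are three walks of type $([2,1],[\,],[2,4])$. Their middle partitions are $[1]$, $[3]$, $[4]$, their labels are $(0,3)$, $(2,1)$, $(3,0)$, and their signs are $1$, $-1$, $-1$. Hence
\[
s_{21}^\perp\fS_{24}=\fS_3-\fS_{21}-\fS_3=-\fS_{21}.
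\]
\end{Example}

\begin{Remark}
The multiplicity-freeness proved in \cite{BSZ} fails for every $\lambda$ with at least two rows. For $b>\lambda_1$, Proposition~\ref{prop:step} gives $T_{\lambda_1,b}s_\lambda=-h_bs_{\tail(\lambda)}$. Let $N$ be the degree of this function. In degrees at most $N$ we have $T_{N+1,N}=h_1^\perp$ on $\sym$. So the coefficient of $\fS^*_{[\lambda_1,(N+1)^N]}$ in $s_\lambda\fS^*_{[b,N^N]}$ is a negative multiple of $\binom Nb$, which is unbounded as $b$ grows.
\end{Remark}

\section{Proof of the dichotomy}\label{sec:dichotomy}

By a {\it word} we mean a product $U=T_{\alpha_m,\gamma_m}\cdots T_{\alpha_1,\gamma_1}$ in which all subscripts are positive. When $\ell(\alpha)=\ell(\gamma)$ the sum in \eqref{eq:transfer} has one term, so
\begin{equation}\label{eq:word}
UG=\langle\fS_\alpha,G\,\fS^*_\gamma\rangle\qquad\text{for }G\in\Qsym_{|\alpha|-|\gamma|}.
\end{equation}
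We construct a word in two parts. The first turns $G$ into a multiple of a prescribed Schur function, up to terms with a longer first row. The second discards those terms and pairs the lower rows with a symmetric function that encodes a Boolean formula. All implied constants in this section are absolute.

\subsection{Creating a Schur function}

Let $\cI_t$ be the ideal of $\Qsym$ generated by the $s_\mu$ with $\mu_1>t$.

\begin{Lemma}\label{lem:ideal}
Let $t\ge1$ and $a\le t+1$.
\begin{itemize}\itemsep=1mm
\item[\rm(i)] $T_{a,b}\,\cI_t\subseteq\cI_{t+1}$ for every $b\ge1$.
\item[\rm(ii)] If $\lambda_1\le t$, then $T_{a,t+1}s_\lambda\equiv\BB^*_{a-1}s_{[t,\lambda]}\pmod{\cI_{t+1}}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i). If $\mu_1>t$ and $j\ge0$, then $\rho_{a-j}(\mu)\ge1$, so every $(a-j)$-step of type (S1) from $\mu$ increases the first part. Now apply \eqref{eq:leibniz} to $s_\mu F$.

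(ii). In $h_ts_\lambda$, every term $s_\kappa$ other than $s_{[t,\lambda]}$ has $\kappa_1>t\ge a-1$. By \eqref{eq:straighten}, $\BB^*_{a-1}$ either kills it or increases its first part.
\end{proof}

\begin{Proposition}\label{prop:create}
Let $r\ge2$, $j\ge0$ and $N=j+r^2$. Let $\kappa$ be a partition with $r$ parts and $\kappa_r\ge3r$. In time $(N+\kappa_1)^{O(1)}$ one can construct a word $U$ of degree $|\kappa|-N$ such that
\[
UG\equiv(-1)^{\kappa_1+\binom{r+1}2}\,\langle H_1^j\fS_{[r^r]},G\rangle\,s_\kappa\pmod{\cI_{\kappa_1}}\qquad\text{for all }G\in\Qsym_N .
\]
\end{Proposition}

\begin{proof}
For $a\ge1$, Proposition~\ref{prop:step} gives $T_{a,b}(1)=\delta_{a,b}$. By \eqref{eq:leibniz}, $T_{N+1,N}$ therefore agrees with $\partial_1$ in degrees at most $N$. We begin by applying it $j$ times.

Next we apply $T_{r-i,\,r+i+1}$ for $i=0,\ldots,r-1$. Put $t=r+i$. For $F\in\Qsym$, Equation~\eqref{eq:leibniz} and Lemma~\ref{lem:ideal}(ii) give
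\[
T_{r-i,\,t+1}\big(s_{[t^i]}F\big)\equiv\sum_{l\ge0}\BB^*_{r-i-l-1}\big(s_{[t^{i+1}]}\big)\,\partial_lF\pmod{\cI_{t+1}} .
\]
We evaluate this by \eqref{eq:straighten}. The rows $q\le i+1$ do not contribute, because $t-q+1\ge r$. The row $q=i+2+u$, with $u\ge0$, contributes when $l=r+u$. It gives $(-1)^{i+1+u}s_{[(t+1)^{i+1},1^u]}$, and $s_{[(t+1)^{i+1},1^u]}\equiv s_{[(t+1)^{i+1}]}e_u$. Summing over $u$,
\[
T_{r-i,\,t+1}\big(s_{[t^i]}F\big)\equiv(-1)^{i+1}s_{[(t+1)^{i+1}]}\,\BB_r^*F\pmod{\cI_{t+1}} .
\]
By Lemma~\ref{lem:ideal}(i) these congruences can be composed. Since $(\BB_r^*)^r\partial_1^jG=\langle H_1^j\fS_{[r^r]},G\rangle$, we have reached $(-1)^{\binom{r+1}2}\langle H_1^j\fS_{[r^r]},G\rangle\,s_{[(2r)^r]}$ modulo $\cI_{2r}$.

It remains to pass from $[(2r)^r]$ to $\kappa$. Let $\lambda$ have $r$ parts, with $\lambda_r\ge r$ and $\lambda_1=t$. Lemma~\ref{lem:ideal}(ii) and \eqref{eq:straighten} give two moves modulo $\cI_{t+1}$:
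\[
T_{\lambda_r-r+1,\,t+1}\,s_\lambda\equiv(-1)^rs_{[t+1,\lambda_1+1,\ldots,\lambda_{r-1}+1]},\qquad
T_{t,\,t+1}\,s_\lambda\equiv-s_{[t+1,\lambda_2,\ldots,\lambda_r]} .
\]
They can again be composed. For $i=r,r-1,\ldots,1$, make the first move once, and then make the second move until the first row has length $\kappa_i-i+1$. This is possible because $\kappa_r\ge3r$ and $\kappa_i\ge\kappa_{i+1}$. In each of the remaining $i-1$ rounds that row moves down one place and gains one cell, so it ends as row $i$ with length $\kappa_i$. We have made $r$ moves of the first kind and $\kappa_1-3r$ of the second, with total sign $(-1)^{\kappa_1}$.
\end{proof}

\subsection{Words and products of matrices}

For $w\ge1$, $0\le\theta\le w$ and $d\in\ZZ$, let $C_{\theta,d}$ be the $(w+1)\times w$ matrix over $\sym$ with entries
\[
(C_{\theta,d})_{ij}=
\begin{cases}
h_{d+i-j}&\text{if }i\le j\le\theta,\\
-h_{d+i-j}&\text{if }\theta<j<i,\\
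0&\text{otherwise.}
\end{cases}
\]
An {\it instruction} is one of these matrices, or the $w\times(w+1)$ matrix that deletes the first or the last coordinate of a column vector. A {\it program} is a sequence of instructions of compatible sizes, and its {\it matrix} is their composite. Its {\it degree} $D$ is the sum of the parameters $d$ plus the number of deletions of a first coordinate. By induction, the $(i,j)$ entry of its matrix is homogeneous of degree $D+i-j$.

\begin{Proposition}\label{prop:window}
Let a program of degree $D\ge0$ have the $1\times1$ matrix $(\Theta)$. Let $A$ be an integer larger than $D$ and than all parameters $d$ of the program. There is a word $U$ of degree $-A-D$ such that
\[
UG=\langle\Theta,\psi\rangle\qquad\text{whenever }\psi\in\sym_D,\ G\in\Qsym_{A+D}\text{ and }G\equiv\B_A\psi\pmod{\cI_A}.
\]
It can be constructed in time polynomial in $A$, the length of the program, and the $|d|$.
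\end{Proposition}

\begin{proof}
Let $\cJ(A',w)$ be the sum of $\cI_{A'+w-1}$ and the linear span of the $s_\mu$ with $\mu_1<A'$. We follow the program and maintain this property: if the instructions read so far have matrix $(\Theta_1,\ldots,\Theta_w)^{\mathsf T}$ and include $A'-A$ deletions of a first coordinate, then the current function is congruent to
\begin{equation}\label{eq:state}
\sum_{j=1}^w\B_{A'+j-1}\big(\Theta_j^\perp\psi\big)\pmod{\cJ(A',w)} .
\end{equation}
It holds at the start. As $D<A$, the $j$th summand is a combination of Schur functions indexed by partitions $[A'+j-1,\mu]$ with $|\mu|\le D$. A deletion requires no operator, because it enlarges $\cJ$ so as to absorb the first or last summand.

For the instruction $C_{\theta,d}$ we apply $T_{a,a-d}$ with $a=A'+\theta$. Both subscripts are positive. This operator maps $\cI_{A'+w-1}$ into $\cI_{A'+w}$ by Lemma~\ref{lem:ideal}(i). If $\mu_1<A'$, then $\rho_a(\mu)=0$, and no $a$-step increases $\mu_1$. Hence it maps $\cJ(A',w)$ into $\cJ(A',w+1)$.

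Now let $t=A'+j-1$ and $|\mu|\le D$. Then $\rho_a([t,\mu])$ is $0$ if $j\le\theta$ and $1$ if $j>\theta$. By Proposition~\ref{prop:step}, the terms of $T_{a,a-d}s_{[t,\mu]}$ are the $s_{[t',\mu']}$ such that $\mu/\mu'$ is a horizontal strip of size $d+t'-t$, subject to one condition on $t'$. If $j\le\theta$, the condition is $\mu_1\le t'\le t$ and the sign is $1$. If $j>\theta$, it is $t'>t$ and the sign is $-1$. The terms with $t'=A'+i-1$, where $1\le i\le w+1$, thus add up to $\B_{t'}\big((C_{\theta,d})_{ij}^\perp s_\mu\big)$, and the others lie in $\cJ(A',w+1)$. This preserves \eqref{eq:state}.

At the end $w=1$, and the current function has degree $A+D-\sum d=A'$. The ideal $\cI_{A'}$ is zero in that degree. So the function is $\langle\Theta,\psi\rangle s_{[A']}$ plus a combination of Schur functions with at least two rows. We finish with $T_{A'+1,1}$, which sends $s_{[A']}$ to $1$ and the other Schur functions of degree $A'$ to $0$.
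\end{proof}

\subsection{Evaluating arithmetic formulas}

Fix $n\ge2$, and let $R$ be the quotient of $\sym$ by the span of the homogeneous elements of degree larger than $n$. Let $\pi:\sym\to R$ be the ring homomorphism $\pi(f)=f(1,X)=\sum_ih_i^\perp f$. For $j\ge0$ the element
\[
u_j=\pi(h_j)=1+h_1+\cdots+h_j
\]
is invertible in $R$, and $u_j=u_n$ for $j\ge n$. We put $y_j=u_{j+1}/u_j$.

A program {\it realizes} a matrix $Z$ over $R$ if the image of its matrix under $\pi$ is $uZ$, for some $u\in R$ with constant term $\pm1$. Concatenating programs multiplies the realized matrices, and the sign of $u$ can be read off from each construction below. For $i\ne k$, let $E_{ik}(x)$ be the $3\times3$ identity matrix with an additional entry $x$ in position $(i,k)$.

\begin{Lemma}\label{lem:elementary}
The matrices $E_{ik}(\pm1)$ and $E_{ik}(\pm y_j)$, for $0\le j<n$, are realized by programs of length $O(1)$ and non-negative degree whose parameters satisfy $-1\le d\le n+3$.
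\end{Lemma}

\begin{proof}
For $w\le4$, all non-zero entries of $\pi(C_{\theta,n+3})$ are $\pm u_n$. So this instruction realizes the map
\[
\Sigma_\theta(x_1,\ldots,x_w)=(x_1+\cdots+x_\theta,\ \ldots,\ x_\theta,\ 0,\ -x_{\theta+1},\ \ldots,\ -x_{\theta+1}-\cdots-x_w).
\]
Let $\Gamma$ be the monoid of $3\times3$ matrices that are, up to sign, composites of these maps and deletions. Reversing the order of the coordinates turns $\Sigma_\theta$ into $-\Sigma_{w-\theta}$ and exchanges the two deletions. Hence $\Gamma$ is stable under $Z\mapsto\overline Z$, where $\overline Z_{ik}=Z_{4-i,4-k}$. We claim that $\Gamma\supseteq GL_3(\ZZ)$.

The map $-\Sigma_0$, followed by deletion of the first coordinate, takes partial sums. Call it $L$ when $w=3$. Let $P$ be obtained by applying $\Sigma_1$, taking partial sums, and deleting the first coordinate. Let $Q$ be obtained by applying $\Sigma_2$, taking partial sums twice, and deleting the first coordinate. Then
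\[
L=\begin{pmatrix}1&0&0\\1&1&0\\1&1&1\end{pmatrix},\quad
P=\begin{pmatrix}1&0&0\\1&-1&0\\1&-2&-1\end{pmatrix},\quad
Q=\begin{pmatrix}2&3&0\\3&5&0\\4&7&-1\end{pmatrix},\quad
PL^2PQ=\begin{pmatrix}2&3&0\\-1&-1&0\\0&4&-1\end{pmatrix}.
\]
The last matrix has characteristic polynomial $x^3+1$, so its cube is $-\Id$. Rotating this relation cyclically shows that $L^{-1}$ and $P^{-1}$ lie in $\Gamma$. Hence the following matrices and their inverses lie in $\Gamma$:
\[
P_1=-L^{-1}P=\begin{pmatrix}-1&0&0\\0&1&0\\0&1&1\end{pmatrix},\quad
P_2=-L^{-2}P=\begin{pmatrix}-1&0&0\\1&1&0\\0&0&1\end{pmatrix},\quad
P_2\overline{P_1}P_2\overline{P_1}^{\,-1}=\begin{pmatrix}0&-1&0\\1&1&0\\0&0&1\end{pmatrix}.
\]
Let $S_i$ be the matrix that changes the sign of coordinate $i$. The cube of the last matrix is $-S_3$. Thus $\Gamma$ contains $S_3$ and $S_1=\overline{S_3}$. It therefore contains $S_1P_1=E_{32}(1)$ and $S_1P_2=E_{21}(1)$, their reversals $E_{12}(1)$ and $E_{23}(1)$, and the inverses of all these. They generate $GL_3(\ZZ)$, which proves the claim.

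Let $J$ be the $3\times3$ matrix with ones just below the diagonal and zeros elsewhere. The instruction $C_{0,j-1}$ with $w=3$, followed by deletion of the first coordinate, is a program of degree $j$. It realizes $Z=\Id+y_jJ+zJ^2$, where $z=u_{j+2}/u_j$. We have $ZS_2ZS_2=E_{31}(2z-y_j^2)$, so $(ZS_2ZS_2S_1)^2=\Id$. This expresses $Z^{-1}$ as a product of matrices already realized. Finally,
\[
E_{21}(-1)\,Z\,E_{21}(1)\,Z^{-1}=E_{31}(y_j),
\]
and conjugation by signed permutation matrices gives every $E_{ik}(\pm y_j)$.
\end{proof}

An {\it arithmetic formula} is a binary tree whose leaves are labelled by $1,h_1,\ldots,h_n$ and whose other vertices are labelled by $+$, $-$ or $\times$. It computes an element of $R$.

\begin{Proposition}\label{prop:formula}
Let an arithmetic formula of depth $\Delta$ compute an element $g\in R$ that is homogeneous of degree $n$. In time $(2^\Delta n)^{O(1)}$ one can construct an integer $B\ge n$, a sign $\epsilon$, and a program of degree $B+n$ with parameters $-1\le d\le n+3$ and matrix $(\Theta)$, such that
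\[
\langle\Theta,s_{[B,\nu]}\rangle=\epsilon\,\langle g,s_\nu\rangle\qquad\text{for all partitions $\nu$ of $n$.}
\]
\end{Proposition}

\begin{proof}
Since $u_j=y_0\cdots y_{j-1}$ and $h_j=u_j-u_{j-1}$, the element $g$ has a formula of depth $\Delta'=\Delta+O(\log n)$ with leaves $1,y_0,\ldots,y_{n-1}$. As in \cite{BC}, we use the identities
\[
E_{ik}(x+x')=E_{ik}(x)E_{ik}(x'),\qquad E_{ik}(xx')=E_{il}(x)E_{lk}(x')E_{il}(-x)E_{lk}(-x'),
\]
where $\{i,k,l\}=\{1,2,3\}$. By Lemma~\ref{lem:elementary} and induction on the depth, all $E_{ik}(\pm g)$ are realized by programs of length $O(4^{\Delta'})$ and non-negative degree.

We precede the program for $E_{31}(g)$ by $C_{1,n+3}$ and $C_{2,n+3}$, which realize $x\mapsto(x,0)\mapsto(x,0,0)$, and follow it by two deletions of the first coordinate. The resulting program realizes the $1\times1$ matrix $(g)$. Its degree is at least $2n$, and we write it as $B+n$.

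As $g$ has degree $n$, we have $\pi(\Theta)=ug=\epsilon g$, where $\epsilon$ is the constant term of $u$. Comparing homogeneous components gives $h_B^\perp\Theta=\epsilon g$ and $h_{B+i}^\perp\Theta=0$ for $i>0$. Therefore
\[
\langle\Theta,\B_Bs_\nu\rangle=\sum_{i\ge0}(-1)^i\langle h_{B+i}^\perp\Theta,e_i^\perp s_\nu\rangle=\epsilon\,\langle g,s_\nu\rangle .\qedhere
\]
\end{proof}

\subsection{Encoding a Boolean formula}

The next lemma starts from the usual reduction of satisfiability to subset sum. The passage from bin packing to Schur functions by rescaling is taken from \cite[Section 4.1]{IPP}.

\begin{Lemma}\label{lem:encode}
Let $k\ge1$, let $\Phi$ be a 3-CNF formula of size $\sigma\ge1$, and let $0\le c\le2^\sigma$ be an integer. In time $(k\sigma2^{\sigma/k})^{O(1)}$ one can construct a partition $\nu$ with $k$ parts and $\nu_k\ge3(k+2)$, and an arithmetic formula of depth $O(\log n)$, where $n=|\nu|$, that computes a homogeneous $g\in R$ of degree $n$ with
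\[
\langle g,s_\nu\rangle=K\,(\#\Phi-c)\qquad\text{for some integer }K>0 .
\]
\end{Lemma}

\begin{proof}
We take $m=2\sigma$ unknowns $x_1,\ldots,x_m\in\{0,1\}$: one for each of the two literals of each variable, and two for each clause. For each variable we require its two literals to add up to $1$. For each clause, with unknowns $x'$ and $x''$, we require the sum of its literals plus $x'+2x''$ to be $4$. These $\sigma$ equations have exactly $\#\Phi$ solutions, and the coefficients of each add up to at most $6$. Divide them into $k$ groups of at most $\lceil\sigma/k\rceil$, and read each group as the digits of one equation in base $8$. We obtain an equivalent system
\[
\sum_{i=1}^mv_{ij}x_i=\tau_j\qquad(1\le j\le k)
\]
with non-negative integer coefficients, in which $\sum_{i,j}v_{ij}$ and $\sum_j\tau_j$ are less than $W=k\,8^{\lceil\sigma/k\rceil}$. Put
\[
\eta_j=(mk^2+k-j)W,\qquad\nu_j=k(m\eta_j+\tau_j).
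\]
Then $\nu$ is a partition, $\nu_k\ge32k\ge3(k+2)$, and $mk\le n\le(k\sigma2^{\sigma/k})^{O(1)}$.

We claim that for non-negative integers $z_{ij}$ with total sum less than $W$,
\begin{equation}\label{eq:bins}
\Big\langle\prod_{i=1}^m\prod_{j=1}^kp_{k(\eta_j+z_{ij})},\ s_\nu\Big\rangle=
\begin{cases}1&\text{if }\sum_iz_{ij}=\tau_j\text{ for all }j,\\0&\text{otherwise.}\end{cases}
\end{equation}
In general $\langle p_\mu,h_\delta\rangle$ counts the ways to distribute items of sizes $\mu_1,\mu_2,\ldots$ into bins so that bin $j$ has total $\delta_j$. Each term of the Jacobi--Trudi expansion of $s_\nu$ other than $h_\nu$ has an index that is not divisible by $k$. So we may replace $s_\nu$ by $h_\nu$, and then divide all sizes by $k$.

Give the item of size $\eta_j+z_{ij}$ the tag $k-j$. All the tags add up to less than $mk^2$. Compare the totals modulo $W$, and then their quotients by $W$ modulo $mk^2$. This shows that bin $j$ must contain exactly $m$ items, whose tags add up to $m(k-j)$ and whose numbers $z$ add up to $\tau_j$. Taking $j=1,2,\ldots$ in turn, bin $j$ must contain precisely the items with tag $k-j$. This proves \eqref{eq:bins}. It follows that $\langle f,s_\nu\rangle=\#\Phi-c$ for
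\[
f=\prod_{i=1}^m\Big(\prod_{j=1}^kp_{k\eta_j}+\prod_{j=1}^kp_{k(\eta_j+v_{ij})}\Big)-c\prod_{j=1}^kp_{k\eta_j}^{\,m-1}\,p_{k(\eta_j+\tau_j)} .
\]

It remains to find a shallow formula. An integer with $n^{O(1)}$ binary digits has a formula of depth $O(\log n)$. Suppose that $\phi\in R$ has a formula of depth $O(\log n)$, and let $\phi_0,\ldots,\phi_n$ be its homogeneous components. Replacing each leaf $h_i$ by $t^ih_i$ computes $\sum_it^i\phi_i$. By Lagrange interpolation, $n!\,\phi_i$ is a combination of these values at $t=0,\ldots,n$, with integer coefficients of $O(n\log n)$ digits. So $n!\,\phi_i$ also has a formula of depth $O(\log n)$.

We apply this first to Newton's identity, which in $R$ reads
\[
\sum_{i=1}^np_i=\Big(\sum_{i=1}^n i\,h_i\Big)\sum_{l=0}^n(-h_1-\cdots-h_n)^l .
\]
It gives formulas of depth $O(\log n)$ for all $n!\,p_i$. Every term of $f$ is a product of $mk$ power sums, so we get such a formula for $(n!)^{mk}f$. A second interpolation gives one for $g=(n!)^{mk+1}f_n$, and we take $K=(n!)^{mk+1}$.
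\end{proof}

\subsection{The main identity}

We can now put the pieces together.

\begin{Theorem}\label{thm:key}
Let $r\ge3$ and $j\ge0$, let $\Phi$ be a 3-CNF formula of size $\sigma\ge1$, and let $0\le c\le2^\sigma$ be an integer. In time $\big((j+r)\,\sigma\,2^{\sigma/r}\big)^{O(1)}$ one can construct compositions $\alpha$ and $\gamma$ of the same length such that
\[
(\fS^*_\gamma)^\perp\,\fS_\alpha=K\,(\#\Phi-c)\,H_1^j\,\fS_{[r^r]}\qquad\text{for some integer }K>0 .
\]
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{lem:encode} with $k=r-2\ge r/3$, and apply Proposition~\ref{prop:formula} to the resulting formula. Choose $A\in\{B+n+1,B+n+2\}$ so that $(-1)^{A+\binom{r+1}2}=\epsilon$. Then $A>n+3$, and $\kappa=[A,B,\nu]$ is a partition with $r$ parts and $\kappa_r\ge3r$.

Let $U_1$ be the word of Proposition~\ref{prop:create} for $\kappa$, and let $U_2$ be the word of Proposition~\ref{prop:window} for our program. For $G\in\Qsym_{j+r^2}$ we have $U_1G\equiv\B_A\psi$ modulo $\cI_A$, where $\psi=\epsilon\,\langle H_1^j\fS_{[r^r]},G\rangle\,s_{[B,\nu]}$. Hence
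\[
U_2U_1G=\langle\Theta,\psi\rangle=\langle H_1^j\fS_{[r^r]},G\rangle\,\langle g,s_\nu\rangle=K\,(\#\Phi-c)\,\langle H_1^j\fS_{[r^r]},G\rangle .
\]
By \eqref{eq:word}, the subscripts of $U_2U_1$ give the required $\alpha$ and $\gamma$. Every stage takes time $(j+r+n)^{O(1)}$.
\end{proof}

\begin{Corollary}\label{cor:reduction}
In any of the three cases of Theorem~\ref{thm:B}, let $\xi$ be an index whose statistic is at least $r^2$, where $r\ge3$. Given $\Phi$ and $c$ as above, one can find in time $(|\xi|\,\sigma\,2^{\sigma/r})^{O(1)}$ the indices of a coefficient that is a positive multiple of $\#\Phi-c$, in a product whose first factor is indexed by $\xi$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:key}, it suffices to find $G$ of degree $j+r^2\le|\xi|$ such that the numbers $\langle\fS_\alpha,G\,\fS^*_\gamma\rangle$ are among our coefficients and $\langle H_1^j\fS_{[r^r]},G\rangle>0$.

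(a). Take $G=s_\xi$. The pairing is $\langle h_1^js_{[r^r]},s_\xi\rangle$, which is positive because $\xi$ contains $[r^r]$.

(b). Take $G=\fS^*_\xi$. Every $\fS_\delta$ with $|\delta|=j$ has a positive coefficient in $H_1^j$, namely the number of immaculate tableaux of shape $\delta$ that use each of $1,\ldots,j$ once. By Lemma~\ref{lem:left} and Corollary~\ref{cor:positive}, or by \cite[Theorem 7.3]{BBSSZ2}, every $\fS_\delta\fS_{[r^r]}$ has non-negative coefficients. Now let $\delta$ be obtained by subtracting $1$ from $r^2$ of the parts of $\xi$ that exceed $1$. By Lemma~\ref{lem:left}, the coefficient of $\fS_\xi$ in $\fS_\delta\fS_{[r^r]}$ is $\langle s_{[r^r]},h_1^{r^2}\rangle>0$.

(c). Take $G=h_r^r$ and $j=0$, and use Lemma~\ref{lem:left} with $\nu=(r,\ldots,r,0,\ldots,0)$. The pairing is $\langle s_{[r^r]},h_r^r\rangle=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}{\rm(ii)} and {\rm(iii)}]
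(ii). Suppose that there is a cancellation-free rule. For $r\ge3$, choose $\xi\in\cF$ with statistic at least $r^2$, and apply Corollary~\ref{cor:reduction} with $c=1$. The resulting coefficient is negative exactly when $\Phi$ is unsatisfiable, and one term of the rule certifies this. So the unsatisfiable formulas of size $\sigma$ are recognized in nondeterministic time $(|\xi|\,\sigma\,2^{\sigma/r})^{C'}$, where $C'$ depends on the rule but not on $r$ or $\xi$.

Given $\varepsilon>0$, take $C$ from (C3), fix $r\ge\max(3,CC'/\varepsilon)$, and fix one $\xi$ for this $r$. A formula in $v$ variables is unsatisfiable exactly when all the formulas supplied by (C3) are. This can be certified in time $O(2^{3\varepsilon v})$. As $\varepsilon$ is arbitrary, the nondeterministic exponential time hypothesis fails.

(iii). The coefficients lie in $\mathsf{GapP}$ by Theorem~\ref{thm:rule}. In case (c) we also use Lemma~\ref{lem:left} and expand $h_{\nu_1}\cdots h_{\nu_k}$ by semistandard tableaux. Given $\Phi$ and $c$, take $r=\max(3,\sigma)$ and find $\xi\in\cF$ with statistic at least $r^2$. Corollary~\ref{cor:reduction} then runs in polynomial time, and (C1) gives both completeness statements. A cancellation-free rule would put the $\mathsf{PP}$-complete positivity problem in $\mathsf{NP}$. The statement about absolute values follows from (C2).
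\end{proof}

\begin{Example}
The choice $G=h_1^{r^2}$ and $j=0$ also gives a positive pairing. Thus, although multiplication by $h_1$ has the multiplicity-free rule of \cite{BSZ}, its iterates $h_1^N\fS^*_\gamma$ have no cancellation-free rule unless $\mathsf{NP}=\mathsf{PP}$.
\end{Example}

\end{document}
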